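\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\hs}{\hat\sigma}
\newcommand{\hn}{\hat\nabla}
\newcommand{\hK}{\hat K}
\newcommand{\ve}{\varepsilon}
\newcommand{\mWY}{m_{\mathrm{WY}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\artanh}{artanh}

\title[Wang--Yau mass and Bondi mass]{Convergence of the Wang--Yau mass\\ to the Bondi mass in General Relativity}
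\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Wang--Yau mass of a spacelike sphere is the infimum of a quasi-local energy over an infinite-dimensional set of time functions. At null infinity, Chen--Wang--Yau evaluated this energy for particular time functions, but the infimum was left undetermined. We prove that the infimum over all time functions with convex shadow converges to the Bondi mass, at the rate $1/r$, whenever the Bondi energy-momentum $(E_B,P_B)$ is future timelike. All almost minimizing observers asymptotically have the velocity $P_B/E_B$. No symmetry, analyticity or energy condition is assumed. For the smaller class of time functions that are admissible in the sense of Jang's equation, we obtain the same lower bound in every Bondi frame and the same limit in the rest frame. The main tool is a new sharp Minkowski inequality for spacelike spheres with convex shadow. It also shows that the Wang--Yau mass of a time flat sphere is at least its Hawking mass, if the latter is non-negative.
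\end{abstract}

\maketitle

\section{Introduction and general considerations}

In special relativity, an observer with four-velocity $(\sqrt{1+|\xi|^2},-\xi)$ assigns the energy $E\sqrt{1+|\xi|^2}+\xi\cdot P$ to a system with energy-momentum $(E,P)$. If $E>|P|$, the rest mass is therefore
\begin{equation}\label{eq:SR}
 \sqrt{E^2-|P|^2}=\min_{\xi\in\R^3}\Big(E\sqrt{1+|\xi|^2}+\xi\cdot P\Big),
\end{equation}
and the minimizing observer has the velocity $P/E$. Wang--Yau \cite{WY09} turned this principle into a definition of mass for a spacelike sphere in a curved spacetime. Their observers are described by \emph{time functions} $\tau$ on the sphere. Each of them has a quasi-local energy $E(\tau)$, and the mass is the infimum of these energies. A standard requirement on a quasi-local mass is that, for large spheres on an outgoing null cone, it converges to the mass of Bondi--van der Burg--Metzner and Sachs \cite{BBM62,Sac62}. We ask whether the Wang--Yau mass meets this requirement.

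The known results on large spheres concern special time functions. At spatial infinity, Wang--Yau \cite{WY10} computed the limit of the energy for a three-parameter family of time functions, and Miao--Tam--Xie \cite{MTX09} showed that the infimum over this family converges to the ADM mass. At null infinity, Chen--Wang--Yau \cite{CWY11} recovered the Bondi energy-momentum from such a family. Assuming analyticity, they also constructed a series solution of the Euler--Lagrange equation which is locally minimizing in all orders. None of these results excludes that a time function far from these families has a much smaller energy.

Miao--Tam--Xie \cite{MTX11} and Chen--Wang--Yau \cite{CWY14} gave conditions under which a critical point is a local minimum. The question of global minimality is raised in \cite{CWY14} and answered there among axially symmetric time functions. That result requires a pointwise sign for the difference between the reference and the physical mean curvature, which need not hold at null infinity. The positivity theorem of \cite{WY09} gives only $E(\tau)\ge0$, and only for \emph{admissible} $\tau$. Admissibility consists of a convexity condition, called \emph{convex shadow}, and two further conditions on a solution of Jang's equation. Zhao--Andersson--Yau \cite{ZAY24} discuss the technical nature of the latter two.

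The first main result of this paper is that the infimum converges to the Bondi mass. We give three versions.
\begin{description}
\item[nearly round version]
For a nearly round sphere, the energy of \emph{every} time function with convex shadow is bounded from below by an infinite-dimensional analogue of the expression in \eqref{eq:SR}. The bound is sharp up to a quadratic error (Theorem~\ref{thm:round}).
\item[null infinity, convex shadow]
Let $\Sigma_r$ be the Bondi--Sachs spheres on a null cone with future timelike Bondi energy-momentum and Bondi mass $m_B$. Then the infimum over all time functions with convex shadow is $m_B+O(1/r)$, and all almost minimizing observers asymptotically have the velocity $P_B/E_B$ (Theorem~\ref{thm:bondi}).
\item[null infinity, admissible]
The infimum over the admissible time functions is at least $m_B-O(1/r)$ in every Bondi frame. It is $m_B+O(1/r)$ in the rest frame, if the spheres bound spacelike hypersurfaces on which Jang's equation is solvable (Corollary~\ref{cor:adm}).
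\end{description}

The second main result is the inequality on which these statements rest. If a spacelike sphere in Minkowski spacetime with time function $\tau$ and area element $d\mu$ projects to a convex surface $\hat\Sigma\subset\R^3$, then
\[
 \int_{\hat\Sigma}\hat H\,d\hat\mu\ \ge\ \min_{a<\tau<b}\Big(2\pi(b-a)+\frac12\int\Big(\frac1{b-\tau}+\frac1{\tau-a}\Big)d\mu\Big),
\]
see Theorem~\ref{thm:mink}. For $\tau=0$, this is Minkowski's inequality $\int\hat H\,d\hat\mu\ge(16\pi|\hat\Sigma|)^{1/2}$. Equality holds for every boosted round sphere, and this is what makes our estimates uniform in the speed of the observer.

Our approach comes from Nerz's proof that the constant mean curvature (CMC) center of mass moves with velocity $P/m$ \cite{Ner13}. Nerz writes down the equation for the lapse function of the evolving CMC spheres. He observes that only the three translational modes of its right hand side matter, and that they form the flux integral for the linear momentum. We use the same equation to choose a normal frame in which only these three modes couple to the time function (Lemma~\ref{lem:angle}). As in \cite{Ner13}, we also compare with the model by integrating along a path of artificial metrics. Deformation arguments for Minkowski's inequality are well known, see Guan--Li \cite{GL09} and Ghomi--Spruck \cite{GS23}. Ours deforms the intrinsic metric instead of the embedding.

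\begin{remark}[What is not claimed]
We do not prove that the infimum is attained. Outside the rest frame, the upper bound for the \emph{admissible} infimum is conditional on the admissibility of one explicit time function. All other statements in the list above are unconditional.
\end{remark}

\section*{Structure of the paper}
Section~\ref{sec:not} contains the definitions and the results we quote. The Minkowski inequality is proved in Section~\ref{sec:mink}. In Section~\ref{sec:round}, we derive from it a lower bound for the Wang--Yau energy and treat time flat and nearly round spheres. In Section~\ref{sec:bondi}, we calculate the data of the Bondi--Sachs spheres and pass to null infinity.

\section{Assumptions and notation}\label{sec:not}

Throughout, $\Sigma$ is the two-sphere, $\sigma_0$ its unit round metric, and $x=(x_1,x_2,x_3)$ its standard embedding in $\R^3$. Metrics and functions are smooth unless stated otherwise. For a metric $\sigma$ on $\Sigma$, we write $\nabla$, $\Delta$, $K$ and $d\mu$ for its connection, Laplacian, Gauss curvature and area element. Given a function $\tau$, we put
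\[
 \hs:=\sigma+d\tau^2,\qquad W:=\sqrt{1+|\nabla\tau|^2}=\big(1-|\hn\tau|_{\hs}^2\big)^{-1/2}.
\]
Quantities derived from $\hs$ carry a hat. We have $d\hat\mu=W\,d\mu$ and, by \cite[Sect.~3]{WY09},
\begin{equation}\label{eq:Khat}
 W^2\hK=K+W^{-2}\det\nabla^2\tau .
\end{equation}

\begin{definition}[Convex shadow]
The function $\tau$ has \emph{convex shadow} if $\hK>0$. In this case $\hs$ is the metric of a convex surface $\hat\Sigma\subset\R^3$, unique up to congruence \cite{Nir53}. We denote its second fundamental form by $\hat A$, its mean curvature by $\hat H=\tr_{\hs}\hat A>0$, and we put $\cM(\hs):=\int\hat H\,d\hat\mu$.
\end{definition}

We use two facts about this embedding. First, near a fixed positively curved metric, it can be chosen to depend differentiably on $\hs$, and a change of size $\ve$ of $\hs$ in $C^3$ changes $\hat A$ by $O(\ve)$ in $C^0$ \cite{Nir53}. Second, along a smooth path of positively curved metrics,
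\begin{equation}\label{eq:dM}
 \frac{d}{dt}\cM(\hs)=\frac12\int\big\langle\hat H\hs-\hat A,\ \partial_t\hs\big\rangle_{\hs}\,d\hat\mu ,
\end{equation}
see \cite[Sect.~6]{WY09} and \cite{MTX11}.

\begin{definition}[Data of a spacelike sphere]
Let $\Sigma$ be a spacelike sphere in a spacetime, with induced metric $\sigma$ and spacelike mean curvature vector $\vec H$. Let $e_3,e_4$ be an orthonormal normal frame with $e_4$ future timelike and $\langle\vec H,e_3\rangle<0$. The \emph{data} of $\Sigma$ are $\sigma$ and
\[
 H:=-\langle\vec H,e_3\rangle,\qquad Q:=\langle\vec H,e_4\rangle,\qquad \alpha:=\langle D_{\cdot}\,e_3,e_4\rangle ,
\]
where $D$ is the spacetime connection. Replacing $e_3$ by $\cosh\theta\,e_3-\sinh\theta\,e_4$ for a function $\theta$ changes them to
\[
 H_\theta=H\cosh\theta+Q\sinh\theta,\qquad Q_\theta=Q\cosh\theta+H\sinh\theta,\qquad \alpha_\theta=\alpha+d\theta .
\]
With the area radius $r$ defined by $|\Sigma|=4\pi r^2$, the \emph{Hawking mass} is
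\[
 m_H:=\frac r2\Big(1-\frac1{16\pi}\int|\vec H|^2\,d\mu\Big),\qquad |\vec H|^2=H^2-Q^2 .
\]
\end{definition}

\begin{definition}[Wang--Yau energy and mass]
If $\tau$ has convex shadow, its \emph{Wang--Yau energy} is given by
\begin{equation}\label{eq:WY}
 8\pi E(\tau):=\cM(\hs)-\min_\theta\int\big(WH_\theta-\alpha_\theta(\nabla\tau)\big)\,d\mu .
\end{equation}
We write $\mWY(\Sigma)$ for the infimum of $E(\tau)$ over all $\tau$ with convex shadow. Such a $\tau$ is \emph{admissible} \cite[Def.~5.1]{WY09} if, in addition, $\Sigma$ bounds a spacelike hypersurface on which Jang's equation has a solution with boundary values $\tau$, and the integrand in \eqref{eq:WY} is positive in the frame determined by this solution. The infimum over the admissible $\tau$ is denoted by $\mWY^{\mathrm{adm}}(\Sigma)$.
\end{definition}

After an integration by parts, the integrand in \eqref{eq:WY} is $WH_\theta+\theta\Delta\tau-\alpha(\nabla\tau)$. It is strictly convex in $\theta$ and minimal where $WQ_\theta=-\Delta\tau$. This is the canonical gauge, so \eqref{eq:WY} agrees with the definition in \cite{WY09}. The energy is unchanged if a constant is added to $\tau$, and $\mWY^{\mathrm{adm}}\ge\mWY$.

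\begin{definition}[Nearly round data]
Data with area radius $r$ are \emph{$\ve$-round} if
\[
 \|r^{-2}\sigma-\sigma_0\|_{C^3}+\|rH-2\|_{C^0}+\|rQ\|_{C^0}+\|\alpha\|_{C^1}\le\ve ,
\]
where the norms refer to $\sigma_0$. Their \emph{momentum} $p\in\R^3$ is defined by
\[
 p_i:=\frac1{8\pi}\int\big(r\,\alpha(\nabla x_i)-Q\,x_i\big)\,d\mu .
\]
\end{definition}

\begin{definition}[Bondi--Sachs spheres]\label{def:BS}
We consider spacetimes whose metric has the form
\[
 -NF\,du^2-2N\,du\,dr+r^2\bar\sigma_{AB}\,(dy^A+Y^Adu)(dy^B+Y^Bdu),\qquad \det\bar\sigma=\det\sigma_0 ,
\]
for large $r$ and $u$ near $u_0$. Here $y^A$ are coordinates on $\Sigma$. Along the null cone $u=u_0$, we assume the usual expansions \cite{BBM62,Sac62}
\begin{gather*}
 N=1+O(r^{-2}),\qquad F=1-\frac{2\mathfrak m}r+O(r^{-2}),\qquad \bar\sigma=\sigma_0+\frac{\mathsf C}r+O(r^{-2}),\\
 Y=\frac{\dv_0\mathsf C}{2r^2}+O(r^{-3}),\qquad \partial_rY=-\frac{\dv_0\mathsf C}{r^3}+O(r^{-4}),
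\end{gather*}
with remainders measured in $C^3(\Sigma,\sigma_0)$. The function $\mathfrak m$ is the mass aspect and the tensor $\mathsf C$ is the shear. The \emph{Bondi--Sachs spheres} are $\Sigma_r:=\{u=u_0\}\cap\{r=\mathrm{const}\}$, and the \emph{Bondi energy, momentum and mass} are
\[
 E_B:=\frac1{4\pi}\int\mathfrak m\,d\mu_0,\qquad P_B:=\frac1{4\pi}\int\mathfrak m\,x\,d\mu_0,\qquad m_B:=\sqrt{E_B^2-|P_B|^2}.
\]
\end{definition}

\section{Convex shadows satisfy a sharp Minkowski inequality}\label{sec:mink}

For a metric $\sigma$ and a function $\tau$, define
\begin{equation}\label{eq:G}
 G(\sigma,\tau):=\min_{a<\min\tau,\ b>\max\tau}\Big(2\pi(b-a)+\frac12\int\Big(\frac1{b-\tau}+\frac1{\tau-a}\Big)d\mu\Big).
\end{equation}
The function of $(a,b)$ is strictly convex, and $\int(b-\tau)^{-2}d\mu\to\infty$ as $b\searrow\max\tau$, with the analogous statement for $a$. Hence the minimum is attained at a unique pair $(a,b)$. For this pair we put
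\[
 \rho_+:=b-\tau,\quad \rho_-:=\tau-a,\quad U:=\frac12\Big(\frac1{\rho_+}+\frac1{\rho_-}\Big),\quad V:=\frac12\Big(\frac1{\rho_+}-\frac1{\rho_-}\Big).
\]
The pair is characterized by $\int\rho_\pm^{-2}\,d\mu=4\pi$. In particular,
\begin{equation}\label{eq:UV}
 \int(U^2+V^2)\,d\mu=4\pi,\qquad \int V^2\,d\mu\le2\pi\le\int U^2\,d\mu .
\end{equation}

\begin{theorem}[Minkowski inequality for convex shadows]\label{thm:mink}
If $\tau$ has convex shadow with respect to $\sigma$, then $\cM(\sigma+d\tau^2)\ge G(\sigma,\tau)$.
\end{theorem}

\begin{remark}[Boosted spheres]\label{rem:boost}
Let $\sigma=\sigma_0$, $\tau=\xi\cdot x$ and $\gamma=\sqrt{1+|\xi|^2}$. Then $W^2=\gamma^2-\tau^2$, and $\hat\Sigma$ is the spheroid obtained by stretching the unit sphere by the factor $\gamma$ in the direction of $\xi$. Its second fundamental form is $\hat A=(\gamma/W)\,\sigma_0$, so
\[
 \cM(\hs)=\int\gamma\,(1+W^{-2})\,d\mu_0=4\pi\gamma+\int\frac{\gamma}{\gamma^2-\tau^2}\,d\mu_0 .
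\]
As $\int(\gamma\mp\tau)^{-2}d\mu_0=4\pi$, the minimizing pair is $(-\gamma,\gamma)$, and equality holds in Theorem~\ref{thm:mink}.
\end{remark}

To prove the theorem, we fix $\hs$ and maximize over $\tau$. We then show that a metric which almost maximally violates the inequality could be deformed to one which violates it more.

Let $\hs$ have positive curvature. We call $\tau$ \emph{spacelike} if $|\hn\tau|<1$, so that $\sigma=\hs-d\tau^2$ is a metric, and we put
\[
 \cG(\hs):=\sup\{G(\hs-d\tau^2,\tau):\ \tau\text{ spacelike}\}.
\]
Both $\cM$ and $\cG$ scale like a length, and $\cG$ is monotone in $\hs$. For $\Lambda\ge1$, let $\cC_\Lambda$ be the set of positively curved metrics with area at least $1/\Lambda$ and diameter at most $\Lambda$.

\begin{lemma}[Three basic estimates]\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] If a path of positively curved metrics satisfies $\partial_t\hs=-2B$ with $B\ge0$, then
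$\frac d{dt}\cM\le-2\int(\hK\det_{\hs}B)^{1/2}\,d\hat\mu$.
\item[(b)] For all $\sigma$ and $\tau$,
\[
 \int\hK\,d\mu\ \ge\ 4\pi-\int\frac{(\Delta\tau)^2}{4W^4}\,d\mu .
\]
\item[(c)] There is a universal constant $C$ with
\[
 \diam\hs\le C\cM,\qquad |\hat\Sigma|\le C\cM^2,\qquad \cG\le\cM+C|\hat\Sigma|^{1/2}.
\]
\end{enumerate}
\end{lemma}

Note that the measure in (b) is $d\mu$ and not $d\hat\mu$.

\begin{proof}
(a) The tensor $\hat H\hs-\hat A$ is positive and has determinant $\hK$. Apply the inequality of arithmetic and geometric means in \eqref{eq:dM}.

(b) Let $X:=\Delta\tau\,\nabla\tau-\nabla^2\tau(\nabla\tau)$. Then $\dv X=2\det\nabla^2\tau-K|\nabla\tau|^2$ and $\langle X,\nabla W^2\rangle=2|\nabla\tau|^2\det\nabla^2\tau$. With \eqref{eq:Khat}, this gives
\[
 \dv(W^{-2}X)=\hK-K+W^{-4}\det\nabla^2\tau .
\]
Integrate, and use the Gauss--Bonnet theorem and $4\det\nabla^2\tau\le(\Delta\tau)^2$.

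(c) Let $\ell$ be the extrinsic diameter of $\hat\Sigma$, and let $\varrho\le\ell$ be the largest distance of $\hat\Sigma$ from a line realizing it. Since $\cM$ is the integral of the width over all unit directions, $\cM\ge2\pi\ell$. The convex body lies in a ball of radius $\ell$ and contains a triangle of area $\ell\varrho/2$, so $\varrho^2\le|\hat\Sigma|\le4\pi\ell^2$. It also lies in a cylinder of length $\ell$ and radius $\varrho$. The nearest point projection from the boundary of this cylinder onto $\hat\Sigma$ is surjective and $1$-Lipschitz, so $\diam\hs\le\ell+6\varrho$. Finally, choosing $a$ and $b$ at distance $|\hat\Sigma|^{1/2}$ from the range of $\tau$ gives $\cG\le2\pi\diam\hs+(4\pi+1)|\hat\Sigma|^{1/2}$.
\end{proof}

For spacelike $\tau$, we use the operator $\cL:=(\hs^{ij}+W^2\,\hn^i\tau\,\hn^j\tau)\,\hn_i\hn_j$. If $U$ is any positive function of one variable, then
\begin{equation}\label{eq:ELop}
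 \widehat{\dv}\big(U(\tau)W\hn\tau\big)+\frac{U'(\tau)}W=U(\tau)W\big(\cL\tau+(\log U)'(\tau)\big).
\end{equation}
This is the first variation of $\int U(\tau)\,d\mu$ with respect to $\tau$ for fixed $\hs$. The next estimate is of the kind known for maximal surfaces \cite{Bar84}. We need that its constant does not depend on an upper curvature bound.

\begin{lemma}[Gradient estimate]\label{lem:grad}
Let $\hK\ge0$ and $\diam\hs\le\Lambda$. Let $\tau$ be spacelike with $\cL\tau=g(\tau)+h/W$, where $|g(\tau)|$, $|g'(\tau)|$, $|h|$ and $|\hn h|$ are at most $\Lambda$. Then $W\le C(\Lambda)$.
\end{lemma}

\begin{proof}
Let $v:=\log W$ and $s:=|\hn\tau|^2$. Suppose that $v+k\tau$ has its maximum at a point with $s>0$, where $k>0$ will be chosen. Take an $\hs$-orthonormal frame at this point with $\tau_1=\sqrt s$ and $\tau_2=0$. From $v_i=W^2\tau_{ij}\tau_j=-k\tau_i$ we get
\[
 \tau_{11}=-kW^{-2},\qquad \tau_{12}=0,\qquad \tau_{22}=\cL\tau+k .
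\]
The coefficients $a^{ij}$ of $\cL$ are $\operatorname{diag}(W^2,1)$, and $\tau_l(\hn_la^{ij})\tau_{ij}=2k^2s$. Using $v_{ij}=W^2(\tau_{lij}\tau_l+\tau_{li}\tau_{lj})+2v_iv_j$ and commuting derivatives, we find
\[
 \cL v=W^2\big(\langle\hn\cL\tau,\hn\tau\rangle+\hK s+\tau_{22}^2\big)+k^2 .
\]
The equation gives $|\cL\tau|\le2\Lambda$ and $\langle\hn\cL\tau,\hn\tau\rangle\ge-(k+2)\Lambda$. For large $k=k(\Lambda)$, we obtain
\[
 \cL(v+k\tau)\ge W^2\big((k-2\Lambda)^2-(k+2)\Lambda\big)+k^2-2\Lambda k>0 ,
\]
a contradiction. So $v=0$ at the maximum, and $v\le k\Lambda$ everywhere.
\end{proof}

\begin{lemma}[The maximizing time function]\label{lem:max}
For $\hs\in\cC_\Lambda$, the supremum $\cG(\hs)$ is attained by a spacelike $\tau$. With a constant $C=C(\Lambda)$, it satisfies
\begin{equation}\label{eq:EL}
 \Delta\tau=-2VW^2,\qquad C^{-1}\le U\le C,\qquad W\le C .
\end{equation}
\end{lemma}

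\begin{proof}
\emph{Step 1: a truncated problem.} Let $\ve>0$. Choose a smooth $\eta:\R\to(0,\infty)$ with $\eta'<0<\eta''$, with $\eta(\rho)=1/\rho$ for $\rho\ge\ve$, and with $\eta'(\rho)\to-\infty$ as $\rho\to-\infty$. For a $1$-Lipschitz function $\tau$, put $d\mu_\tau:=(1-|\hn\tau|^2)^{1/2}d\hat\mu$ and
\[
 J(\tau,a,b):=2\pi(b-a)+\frac12\int\big(\eta(b-\tau)+\eta(\tau-a)\big)\,d\mu_\tau,\qquad G_\ve(\tau):=\inf_{\R^2}J(\tau,\cdot,\cdot).
\]
Since $d\mu_\tau$ is concave in $\tau$, the functional $G_\ve$ is upper semicontinuous under uniform convergence. It is invariant under adding constants, so it has a maximizer $\tau_*$. As $G_\ve(\tau_*)>-\infty$, the measure $\mu_*:=\mu_{\tau_*}$ is not zero. Therefore $J(\tau_*,\cdot,\cdot)$ has a unique and non-degenerate minimum $(a,b)$, at which
\begin{equation}\label{eq:con}
 \int|\eta'(b-\tau_*)|\,d\mu_*=4\pi=\int|\eta'(\tau_*-a)|\,d\mu_* .
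\end{equation}
In this proof, let $U(t):=\frac12(\eta(b-t)+\eta(t-a))$.

Let $\tau$ be $1$-Lipschitz and $\tau_t:=\tau_*+t(\tau-\tau_*)$. Then $\mu_{\tau_t}\ge(1-t)\mu_*+t\mu_\tau$. Replacing $\mu_{\tau_t}$ in $J(\tau_t,\cdot,\cdot)$ by this lower bound yields a smooth function of $t$, $a$ and $b$. Its minimum over $(a,b)$ is differentiable at $t=0$ and does not exceed $G_\ve(\tau_*)$. Hence
\[
 \int U(\tau_*)\,(d\mu_\tau-d\mu_*)+\int U'(\tau_*)(\tau-\tau_*)\,d\mu_*\le0 .
\]
We apply this with $\tau_t$ in place of $\tau$. Since $\mu_{\tau_t}\to\mu_*$ in total variation, we get
\begin{equation}\label{eq:VI}
 \int U(\tau_t)\,d\mu_{\tau_t}\le\int U(\tau_*)\,d\mu_*+o(t)\qquad\text{as }t\searrow0 .
\end{equation}

\emph{Step 2: regularity.} Modify $U$ outside a neighborhood of the range of $\tau_*$ so that it is positive and constant near infinity. Fix $n$ with $2n>\sup(|U''|+U'^2/U)$. The Hessian of $(t,\zeta)\mapsto U(t)\sqrt{1-|\zeta|^2}-nt^2$ is then negative definite for $|\zeta|<1$, as one sees from its Schur complement. So for every continuous $f$,
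\[
 \Phi_f(\tau):=\int U(\tau)\,d\mu_\tau-n\int(\tau-f)^2\,d\hat\mu
\]
is strictly concave on the $1$-Lipschitz functions. By \eqref{eq:VI}, $\tau_*$ is the unique maximizer of $\Phi_{\tau_*}$. By \eqref{eq:ELop}, the Euler--Lagrange equation of $\Phi_f$ is
\[
 \cL\tau=-(\log U)'(\tau)+\frac{2n(\tau-f)}{U(\tau)W}.
\]
For smooth $f$, we solve it by the continuity method along $tf$, starting from a constant solution at $t=0$. The linearization is invertible by concavity. The maximum principle bounds $|\tau|$, and Lemma~\ref{lem:grad} bounds $W$. The equation is thus uniformly elliptic, and the estimates for quasilinear equations \cite{GT01} give a $C^{2,\beta}$ bound that depends on $f$ only through $\|f\|_{C^1}$. By concavity, the solution maximizes $\Phi_f$.

Now let smooth functions $f_j$ with $|\hn f_j|\le2$ converge uniformly to $\tau_*$. A subsequence of the solutions converges in $C^2$ to a maximizer of $\Phi_{\tau_*}$, that is, to $\tau_*$. Hence $\tau:=\tau_*$ is spacelike, smooth by elliptic regularity, and
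\begin{equation}\label{eq:ELhat}
 \widehat{\dv}(UW\hn\tau)+U'/W=0 .
\end{equation}

\emph{Step 3: the truncation is not active.} Here $c$ and $C$ depend only on $\Lambda$. Let $\rho_+=b-\tau$, $\varrho_0:=\max\{\ve,\min\rho_+\}$ and $d:=\diam\hs\ge c$. For $\varrho_0\le\varrho\le d$, consider $\Omega:=\{\tau>\max\tau-\varrho\}$. On this set, $\rho_+<2\varrho$ and $U\ge1/(4\varrho)$. We test \eqref{eq:ELhat} with $(\tau-\max\tau+\varrho)_+$ and use $U'\le\frac12|\eta'(\rho_+)|$ and \eqref{eq:con}. This gives
\[
 \int_\Omega(W-W^{-1})\,d\hat\mu\le8\pi\varrho^2 .
\]
The set $\Omega$ contains a ball of radius $\varrho$, so $\hat\mu(\Omega)\ge c\varrho^2$ by Bishop--Gromov. Thus $\int_\Omega W\,d\hat\mu\le C\hat\mu(\Omega)$, and the Cauchy--Schwarz inequality yields $\mu(\Omega)\ge c\varrho^2$. By \eqref{eq:con},
\[
 4\pi=\int_\R\eta''(R)\,\mu(\{\rho_+<R\})\,dR\ \ge\ c\log(d/\varrho_0).
\]
So $\varrho_0\ge\delta$ for some $\delta=\delta(\Lambda)>0$. The same argument applies to $\rho_-$. For $\ve<\delta$, we conclude that $\rho_\pm\ge\delta$.

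For a spacelike function, $G$ and $G_\ve$ agree if the minimizing pair of either of them has $\rho_\pm>\ve$, because both are minima of convex functions. So the maximizers for all $\ve<\delta$ have the same value of $G$. Letting $\ve\to0$ shows that this value is $\cG(\hs)$.

Finally, $\int\rho_\pm^{-2}d\mu=4\pi$ and $|\hat\Sigma|\le\pi d^2$ give $\rho_\pm\le2d$. This bounds $U$ from both sides, and Lemma~\ref{lem:grad} bounds $W$. In terms of $\sigma$, equation \eqref{eq:ELhat} reads $\dv(U\nabla\tau)+U'=0$. As $U'=2UV$, this is the equation in \eqref{eq:EL}.
\end{proof}

We now construct the deformation. It keeps $\tau$ fixed and shrinks $\sigma$ conformally, which is an anisotropic change of $\hs$. For $\kappa>1$, put $\cD_\kappa:=\kappa\cM-\cG$.

\begin{lemma}[Descent]\label{lem:descent}
For $\kappa>1$ and $\Lambda\ge1$, there is $\delta>0$ with the following property. If $\hs\in\cC_\Lambda$ and $\int\hK^{3/2}d\hat\mu\le\Lambda$, then there is a positively curved metric $\hs'$ with $\cD_\kappa(\hs')\le\cD_\kappa(\hs)-\delta$.
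\end{lemma}

\begin{proof}
Constants depend only on $\kappa$ and $\Lambda$. Let $\tau$ be as in Lemma~\ref{lem:max}. The objects $\sigma$, $\tau$, $W$, $a$, $b$, $U$, $V$ stay fixed, and derivatives refer to $\sigma$. For a function $\phi$, let $\sigma_\phi:=e^{2\phi}\sigma$, and let $\hK_\phi$ be the curvature of $\hs_\phi:=\sigma_\phi+d\tau^2$.

Put $q:=|\nabla\tau|$, and let $S$ be the trace-free part of $\nabla^2\tau$. The Hessian of $\tau$ with respect to $\sigma_\phi$ is $\nabla^2\tau-Z$, where $Z:=d\phi\otimes d\tau+d\tau\otimes d\phi-\langle d\phi,d\tau\rangle\sigma$ is trace-free and $|Z|^2=2q^2|\nabla\phi|^2$. Therefore \eqref{eq:Khat} becomes
\begin{equation}\label{eq:Kphi}
 (e^{2\phi}+q^2)\,\hK_\phi=K-\Delta\phi+\frac{(\Delta\tau)^2-2|S-Z|^2}{4(e^{2\phi}+q^2)} .
\end{equation}
We solve
\[
 \partial_t\phi=-e^{\phi}\hK_\phi/U,\qquad \phi|_{t=0}=0 .
\]
By \eqref{eq:Kphi}, this is a scalar parabolic equation. Its principal part is a positive function of the point and of $\phi$ times $\Delta\phi$, and the other terms grow quadratically in $\nabla\phi$. So the solution is smooth as long as it is bounded \cite[Ch.~V]{LSU68}. The function $\partial_t\phi$ solves the linearized equation and is initially negative. It stays negative, and hence $\hK_\phi>0$.

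Define $\phi_0\in(0,1)$ by $e^{2\phi_0}=1+\frac12(1-\kappa^{-2})$. Let $t_1$ be the first time at which $\min\phi=-\phi_0$, or $t_1:=1$ if this does not happen before time $1$.

\emph{Step 1: the rate of descent.} For any $b'>\max\tau$, we have
\[
 \frac{e^{2\phi}}{b'-\tau}\ge\frac{2e^\phi}{\rho_+}-\frac{b'-\tau}{\rho_+^2}=\frac{2e^\phi-1}{\rho_+}-\frac{b'-b}{\rho_+^2},
\]
and similarly for $a'<\min\tau$. Since $\int\rho_\pm^{-2}d\mu=4\pi$, it follows that
\[
 \cG(\hs_\phi)\ge G(\sigma_\phi,\tau)\ge\underline G(t):=2\pi(b-a)+\int U(2e^\phi-1)\,d\mu ,
\]
with equality at $t=0$. Put $w:=e^\phi\hK_\phi^{1/2}/U$. Then $\underline G'=-2\int U^2w^2d\mu$. Lemma~\ref{lem:basic}(a) with $B=-\partial_t\phi\,\sigma_\phi$ gives $\frac d{dt}\cM\le-2\int U^2w^3d\mu$. We use $2z^2(z-1)\ge z^2-1$ for $z=\kappa w\ge0$ and obtain
\[
 \frac d{dt}\big(\kappa\cM-\underline G\big)\le-\kappa^{-2}\int U^2(\kappa^2w^2-1)\,d\mu=-\int\hK_\phi\,e^{2\phi}d\mu+\kappa^{-2}\int U^2d\mu .
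\]
Now apply Lemma~\ref{lem:basic}(b) to $\sigma_\phi$. With $-\phi_0\le\phi\le0$, \eqref{eq:EL} and \eqref{eq:UV}, we get
\begin{align*}
 \int\hK_\phi\,e^{2\phi}d\mu&\ge4\pi-\int\frac{e^{-2\phi}(\Delta\tau)^2}{4(1+e^{-2\phi}q^2)^2}\,d\mu\\
 &\ge4\pi-e^{2\phi_0}\int V^2d\mu\ \ge\ (2-e^{2\phi_0})\int U^2d\mu .
\end{align*}
So the derivative is at most $-\pi(1-\kappa^{-2})$ on $[0,t_1]$. It remains to bound $t_1$ from below.

\emph{Step 2: the duration of the descent.} Suppose $t_1<1$, and let $y:=-\phi(t_1)$, so that $0<y\le1$ and $\max y=\phi_0$. By Gauss--Bonnet,
\[
 \frac d{dt}\int Ue^\phi\,d\mu=-\int\hK_\phi\,e^{2\phi}d\mu\ge-4\pi ,
\]
and therefore $\|y\|_{L^1}\le Ct_1$. We subtract \eqref{eq:Kphi} for $\phi=0$ from \eqref{eq:Kphi} and use $\hK_\phi>0$, the bounds in \eqref{eq:EL}, and
\[
 \frac{|S|^2}{1+q^2}-\frac{|S-Z|^2}{e^{2\phi}+q^2}\le\frac{|Z|^2}{1-e^{2\phi}} .
\]
This gives $\Delta y\ge-C(1+\hK)-C|\nabla y|^2/y$, where $\hK$ is the curvature of the initial metric. For a large exponent $k\ge2$, we conclude
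\[
 \Delta y^k\ge-Cy\,(1+\hK).
\]
The metrics in $\cC_\Lambda$ satisfy a uniform Sobolev inequality, because they have non-negative curvature and bounded diameter and their area is bounded from below. So does $\sigma$, as $W\le C$. Moser iteration and H\"older's inequality now give
\begin{align*}
 \phi_0^k=\max y^k&\le C\big(\|y^k\|_{L^1}+\|y(1+\hK)\|_{L^{5/4}}\big)\\
 &\le C\|y\|_{L^{15/2}}\big(1+\|\hK\|_{L^{3/2}}\big)\le Ct_1^{2/15}.
\end{align*}
Thus $t_1\ge c>0$, and $\hs':=\hs_{\phi(t_1)}$ has the required property.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:mink})]
Let $\kappa$ be the supremum of $\cG/\cM$ over all positively curved metrics. It is finite by Lemma~\ref{lem:basic}(c), and $\cD_\kappa\ge0$. Suppose that $\kappa>1$. For small $\ve>0$, choose $\hs$ with $\cM(\hs)=1$ and $\cD_\kappa(\hs)\le\ve$. By Lemma~\ref{lem:basic}(c), the area of $\hs$ is bounded from below and its diameter from above, independently of $\ve$.

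Evolve $\hs$ by the Ricci flow $\partial_t\hs=-2\hK\hs$. This flow preserves $\hK>0$, decreases the area at the rate $8\pi$, and exists until the area vanishes \cite{Ham88}. So $\hs(t)\in\cC_\Lambda$ for $0\le t\le\ve$, with $\Lambda$ independent of $\ve$. By Lemma~\ref{lem:basic}(a),
\[
 \frac d{dt}\cM\le-2\int\hK^{3/2}d\hat\mu .
\]
By monotonicity and scaling, $\cG(\hs(t))$ is Lipschitz in $t$. At a time at which it is differentiable, we compare it with $G$ for the maximizer of Lemma~\ref{lem:max} at that time and find
\[
 \frac d{dt}\cG=-\int U\hK(1+W^2)\,d\mu\ge-C\int\hK\,d\hat\mu\ge-C .
\]
Hence
\[
 0\le\cD_\kappa(\hs(t))\le\ve+Ct-2\int_0^t\!\!\int\hK^{3/2}d\hat\mu\,dt' .
\]
So there is $t\in[0,\ve]$ with $\int\hK^{3/2}d\hat\mu\le1+C$ and $\cD_\kappa(\hs(t))\le(1+C)\ve$. Lemma~\ref{lem:descent} now yields a metric with $\cD_\kappa\le(1+C)\ve-\delta$, where $\delta$ does not depend on $\ve$. For small $\ve$, this contradicts $\cD_\kappa\ge0$.
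\end{proof}

\section{The Wang--Yau energy of nearly round spheres}\label{sec:round}

For data with area radius $r$, we use the inner product
\[
 \langle f_1,f_2\rangle_{1}:=\frac1{4\pi}\int\big(\langle\nabla f_1,\nabla f_2\rangle+r^{-2}f_1f_2\big)\,d\mu
\]
and its norm $\|\cdot\|_1$. For $\ve$-round data, $\|\xi\cdot x\|_1=(1+O(\ve))|\xi|$.

\begin{theorem}[Energy of nearly round spheres]\label{thm:round}
Consider $\ve$-round data with area radius $r$, Hawking mass $m_H$ and momentum $p$.
\begin{enumerate}
\item[(i)] There are universal constants $\ve_0>0$ and $C_0$ with the following property. If $\ve\le\ve_0$ and $m_H\ge C_0r\ve^2$, then every $\tau$ with convex shadow satisfies, after the addition of a constant,
\[
 E(\tau)\ \ge\ (m_H-C_0r\ve^2)\sqrt{1+\|\tau/r\|_1^2}+\langle\tau/r,\ p\cdot x\rangle_1 .
\]
\item[(ii)] For every $\xi\in\R^3$, there are $\ve_\xi>0$ and $C_\xi$ such that for $\ve\le\ve_\xi$, the function $r\,\xi\cdot x$ has convex shadow and
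\[
 \big|E(r\,\xi\cdot x)-m_H\sqrt{1+|\xi|^2}-\xi\cdot p\big|\le C_\xi\,r\ve^2 .
\]
\end{enumerate}
\end{theorem}

We begin with a lower bound which holds for arbitrary data. Let $\tau$ be a function and $\gamma>\max|\tau|$ a constant. Put
\[
 \lambda:=\sqrt{\gamma^2-\tau^2},\qquad \Theta:=\artanh(\tau/\gamma),\qquad z:=H_\psi+Q_\psi\,\tau/\gamma ,
\]
where $\psi$ is any function. For $\theta=\psi+\Theta$, we have $H_\theta=\gamma z/\lambda$ and $d\Theta=\gamma\lambda^{-2}d\tau$. Completing a square gives
\begin{equation}\label{eq:square}
 WH_\theta-\alpha_\theta(\nabla\tau)=\frac\gamma{\lambda^2}+\frac{\gamma z^2}4-\gamma\Big(\frac W\lambda-\frac z2\Big)^2-\alpha_\psi(\nabla\tau).
\end{equation}

\begin{proposition}[Lower bound for the energy]\label{prop:lower}
Let $\tau$ have convex shadow. Add a constant to $\tau$ so that the minimizing pair in \eqref{eq:G} is $(-\gamma,\gamma)$. Then $\gamma\ge r$, and for every function $\psi$,
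\[
 8\pi E(\tau)\ge\gamma\Big(\frac{8\pi m_H}r-\frac12\int Q_\psi^2\,d\mu+\cR^2\Big)-\int\tau\Big(\dv\alpha_\psi+\frac12H_\psi Q_\psi\Big)d\mu ,
\]
where $\cR:=\|W/\lambda-z/2\|_{L^2(\sigma)}$.
\end{proposition}

\begin{proof}
Here $U=\gamma/\lambda^2\ge1/\gamma$, so \eqref{eq:UV} gives $\gamma\ge r$. By Theorem~\ref{thm:mink},
\[
 \cM(\hs)\ge4\pi\gamma+\int\gamma\lambda^{-2}\,d\mu .
\]
We use $\theta=\psi+\Theta$ as a competitor in \eqref{eq:WY}. The integral of $\gamma\lambda^{-2}$ cancels against the first term in \eqref{eq:square}. As $|\tau|<\gamma$, we have
\[
 z^2\le|\vec H|^2+2Q_\psi^2+2H_\psi Q_\psi\,\tau/\gamma .
\]
The claim follows from $4\pi-\frac14\int|\vec H|^2d\mu=8\pi m_H/r$ and an integration by parts.
\end{proof}

A sphere is \emph{time flat} \cite{BJ15} if $\dv\alpha_\psi=0$ in the frame with $Q_\psi=0$. Spheres with positive mean curvature in a time-symmetric slice are examples. Proposition~\ref{prop:lower} immediately gives the following.

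\begin{corollary}[Comparison to the Hawking mass]
If $\Sigma$ is time flat and $m_H\ge0$, then $E(\tau)\ge m_H$ for every $\tau$ with convex shadow.
\end{corollary}

For $\ve$-round data and $\psi=0$, the last integral in Proposition~\ref{prop:lower} is in general as large as the mass term, and it involves all modes of $\tau$. The next lemma removes all but three of them.

\begin{lemma}[The boost angle]\label{lem:angle}
For $\ve$-round data with $r=1$ and small $\ve$, there is a function $\psi$ with $|\psi|\le C\ve$ and
\[
 \Big|\dv\alpha_\psi+\frac12H_\psi Q_\psi+6\,p\cdot x\Big|\le C\ve^2 .
\]
\end{lemma}

\begin{proof}
Consider the map $(\psi,c)\mapsto(\Delta+2)\psi+c\cdot x$ from $\{\psi\in W^{2,2}:\int\psi\,x\,d\mu_0=0\}\times\R^3$ to $L^2$. It is an isomorphism for $\sigma=\sigma_0$, and so it is uniformly invertible for small $\ve$. We can therefore solve
\begin{equation}\label{eq:psi}
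 (\Delta+2)\psi+\dv\alpha+Q=-c\cdot x
\end{equation}
with $\|\psi\|_{C^0}+|c|\le C\ve$, and $\psi$ is smooth. Multiply \eqref{eq:psi} by $x_i$ and integrate. As $(\Delta+2)x_i=O(\ve)$, the result is $-8\pi p_i=-\frac{4\pi}3c_i+O(\ve^2)$. Hence $c=6p+O(\ve^2)$. Finally, $\frac12H_\psi Q_\psi=Q+2\psi+O(\ve^2)$.
\end{proof}

\begin{remark}[Comparison to the evolution of CMC spheres]
Up to signs, lower order terms and the matter term, \eqref{eq:psi} with $c=0$ is the equation for the lapse function of the evolving CMC spheres in \cite[Sect.~4]{Ner13}. There, the translational part of the right hand side is divided by the small eigenvalue of the stability operator, and this produces the velocity $P/m$. Here it is left as the remainder $c\cdot x$, and it produces the term $\xi\cdot P$ in \eqref{eq:SR}.
\end{remark}

\begin{proof}[Proof (of Theorem~\ref{thm:round})]
By scaling, we may assume $r=1$. Then $|m_H|+|p|\le C\ve$.

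(i) Normalize $\tau$ as in Proposition~\ref{prop:lower} and take $\psi$ from Lemma~\ref{lem:angle}. Then $Q_\psi=O(\ve)$ and $z=2+O(\ve)$. Since $|\tau|<\gamma$, we obtain
\[
 8\pi E(\tau)\ge\gamma\,(8\pi m_H+\cR^2-C\ve^2)+6\int\tau\ p\cdot x\,d\mu .
\]
From $x_i-\Delta x_i=3x_i+O(\ve)$, we see that $6\int\tau\,p\cdot x\,d\mu=8\pi\langle\tau,p\cdot x\rangle_1+O(\gamma\ve^2)$. Thus
\begin{equation}\label{eq:almost}
 8\pi E(\tau)\ge\gamma\,(8\pi m_H+\cR^2-C\ve^2)+8\pi\langle\tau,p\cdot x\rangle_1 .
\end{equation}
We compare $\gamma$ with $\Gamma:=(1+\|\tau\|_1^2)^{1/2}$. As $\|W/\lambda-1\|_{L^2}\le\cR+C\ve$ and $\lambda\le\gamma$,
\[
 4\pi(\Gamma^2-\gamma^2)=\int(W^2-\lambda^2)\,d\mu\le C\gamma^2(\ve+\cR+\cR^2).
\]
So $\Gamma\le\gamma+C\gamma(\ve+\cR+\cR^2)$. Let $m':=m_H-C_0\ve^2$. Then $0\le m'\le C\ve$, and for small $\ve$,
\[
 8\pi m'\,\Gamma\le\gamma\,\big(8\pi m'+C\ve(\ve+\cR+\cR^2)\big)\le\gamma\,(8\pi m'+\cR^2+C\ve^2).
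\]
None of the constants $C$ depends on $\tau$ or on $C_0$. For large $C_0$, inequality \eqref{eq:almost} therefore gives $E(\tau)\ge m'\,\Gamma+\langle\tau,p\cdot x\rangle_1$.

(ii) Let $\tau=\xi\cdot x$ and $\gamma=\sqrt{1+|\xi|^2}$. Constants may now depend on $\xi$. Consider the artificial metrics
\[
 \hs_t:=\sigma_0+t(\sigma-\sigma_0)+d\tau^2,\qquad 0\le t\le1 .
\]
They are $O(\ve)$-close in $C^3$ to the spheroid of Remark~\ref{rem:boost}. So they are positively curved, and $\hat A_t=(\gamma/\lambda)\,\sigma_0+O(\ve)$. By \eqref{eq:dM},
\[
 \frac d{dt}\cM(\hs_t)=\frac12\int\frac\gamma{\lambda^2}\,\tr_{\sigma_0}(\sigma-\sigma_0)\,d\mu_0+O(\ve^2).
\]
Integrating in $t$ and using Remark~\ref{rem:boost}, we get
\[
 \cM(\hs)=4\pi\gamma+\int\gamma\lambda^{-2}\,d\mu+O(\ve^2).
\]
The function $\theta\mapsto WH_\theta+\theta\Delta\tau$ has second derivative at least $1$. Its first derivative at $\Theta$ is $WQ_\Theta+\Delta\tau=O(\ve)$. Hence $\theta=\Theta$ realizes the minimum in \eqref{eq:WY} up to $O(\ve^2)$. In \eqref{eq:square} with $\psi=0$, we have $W/\lambda-z/2=O(\ve)$ and $z^2=|\vec H|^2+4Q\tau/\gamma+O(\ve^2)$. Altogether,
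\begin{align*}
 8\pi E(\tau)&=\gamma\Big(4\pi-\frac14\int|\vec H|^2d\mu\Big)+\int\big(\alpha(\nabla\tau)-Q\tau\big)\,d\mu+O(\ve^2)\\
 &=8\pi\,(\gamma\,m_H+\xi\cdot p)+O(\ve^2).\qedhere
\end{align*}
\end{proof}

\section{Calculating the data of the Bondi--Sachs spheres and comparing the Wang--Yau and the Bondi mass}\label{sec:bondi}

It remains to verify that Theorem~\ref{thm:round} applies at null infinity. The following expansions are standard, compare \cite{CWY11}. We derive them to fix the signs.

\begin{lemma}[Data of the Bondi--Sachs spheres]\label{lem:BS}
The sphere $\Sigma_r$ of Definition~\ref{def:BS} has area radius $r$ and $O(1/r)$-round data, with
\[
 m_H=E_B+O(1/r),\qquad p=P_B+O(1/r).
\]
\end{lemma}

\begin{proof}
The induced metric is $r^2\bar\sigma$, and its area element is $r^2d\mu_0$. The vector fields
\[
 L:=\partial_r,\qquad \underline L:=\frac2N\Big(\partial_u-Y-\frac F2\,\partial_r\Big)
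\]
are null normals of $\Sigma_r$ with $\langle L,\underline L\rangle=-2$. Since the area element does not depend on $u$, their expansions are
\[
 \frac2r\qquad\text{and}\qquad-\frac2N\Big(\frac Fr+\dv_0Y\Big)=-\frac2r+\frac{4\tilde{\mathfrak m}}{r^2}+O(r^{-3}),
\]
where $\tilde{\mathfrak m}:=\mathfrak m-\frac14\dv_0\dv_0\mathsf C$. In the frame $e_3=\frac12(L-\underline L)$, $e_4=\frac12(L+\underline L)$, we find
\begin{gather*}
 H=\frac2r-\frac{2\tilde{\mathfrak m}}{r^2}+O(r^{-3}),\qquad Q=-\frac{2\tilde{\mathfrak m}}{r^2}+O(r^{-3}),\\
 \alpha_A=\frac12\langle D_AL,\underline L\rangle=\frac{r^2\bar\sigma_{AB}\,\partial_rY^B-\partial_AN}{2N}=-\frac{(\dv_0\mathsf C)_A}{2r}+O(r^{-2}).
\end{gather*}
So the data are $O(1/r)$-round. Up to errors $O(1/r)$,
\[
 m_H=\frac1{4\pi}\int\tilde{\mathfrak m}\,d\mu_0=E_B,\qquad
 p=\frac1{8\pi}\int\Big(\frac12\dv_0\dv_0\mathsf C+2\tilde{\mathfrak m}\Big)x\,d\mu_0=P_B .\qedhere
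\]
\end{proof}

\begin{theorem}[The Wang--Yau mass at null infinity]\label{thm:bondi}
Let $\Sigma_r$ be as in Definition~\ref{def:BS}, and assume $E_B>|P_B|$. Then
\[
 \mWY(\Sigma_r)=m_B+O(1/r)\qquad\text{as }r\to\infty .
\]
If $\tau_r$ are time functions on $\Sigma_r$ with convex shadow and $E(\tau_r)\to m_B$, then there are constants $c_r$ such that
\[
 \frac{\tau_r+c_r}r\longrightarrow-\frac{P_B\cdot x}{m_B}\qquad\text{in }W^{1,2}(\Sigma,\sigma_0).
\]
\end{theorem}

In Minkowski spacetime, the limit is the time function on the unit sphere of the observer with velocity $P_B/E_B$.

\begin{proof}
We apply Theorem~\ref{thm:round} with $\ve=O(1/r)$, using Lemma~\ref{lem:BS}. Part (ii) with $\xi=-P_B/m_B$ gives
\begin{equation}\label{eq:upper}
 E(-r\,P_B\cdot x/m_B)=\frac{E_B^2-|P_B|^2}{m_B}+O(1/r)=m_B+O(1/r).
\end{equation}
For the lower bound, put $E':=m_H-C_0r\ve^2=E_B+O(1/r)$. Since $\|p\cdot x\|_1=|P_B|+O(1/r)$, we have
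\[
 m':=\big(E'^2-\|p\cdot x\|_1^2\big)^{1/2}=m_B+O(1/r).
\]
Let $\tau$ have convex shadow and be normalized as in part (i). In the Lorentzian vector space $\R\oplus W^{1,2}$, with $\langle\cdot,\cdot\rangle_1$ on the second factor, consider the future unit timelike vectors
\[
 \Big(\sqrt{1+\|\tau/r\|_1^2},\ \tau/r\Big)\qquad\text{and}\qquad\frac1{m'}\,(E',\,-p\cdot x).
\]
If $\chi$ is the hyperbolic angle between them, then part (i) states that
\[
 E(\tau)\ge m'\cosh\chi\ge m' .
\]
Together with \eqref{eq:upper}, this proves the first claim. If $E(\tau_r)\to m_B$, then $\chi\to0$. The second vector converges to $(E_B,-P_B\cdot x)/m_B$, so the first one has the same limit.
\end{proof}

\begin{remark}[The assumption on the energy-momentum]
If $E_B<|P_B|$, then $E_B\sqrt{1+|\xi|^2}+\xi\cdot P_B$ is unbounded from below, and Theorem~\ref{thm:round}(ii) shows that $\mWY(\Sigma_r)\to-\infty$. We make no claim in the null case $E_B=|P_B|$.
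\end{remark}

\begin{corollary}[Admissible time functions]\label{cor:adm}
Under the assumptions of Theorem~\ref{thm:bondi},
\[
 \mWY^{\mathrm{adm}}(\Sigma_r)\ge m_B-O(1/r).
\]
Moreover, $\mWY^{\mathrm{adm}}(\Sigma_r)=m_B+O(1/r)$ if $-r\,P_B\cdot x/m_B$ is admissible for all large $r$. This is the case if $P_B=0$ and each large $\Sigma_r$ bounds, on its inner side, a compact spacelike hypersurface without marginally trapped surfaces.
\end{corollary}

\begin{proof}
The lower bound follows from $\mWY^{\mathrm{adm}}\ge\mWY$, and the upper bound from \eqref{eq:upper}. If $P_B=0$, the function in question is $\tau=0$. It has convex shadow for large $r$. Jang's equation with prescribed boundary values is solvable on a compact spacelike hypersurface that contains no marginally trapped surface and whose boundary satisfies $H>|Q|$ \cite[Thm.~4]{CWY14}. Finally, for $\tau=0$ the integrand in \eqref{eq:WY} is $H_\theta$, which is positive in every frame.
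\end{proof}

\end{document}
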